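\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\sech}{{\rm sech}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\title{Exact limits on the stabilization of gravitating Skyrmions by a chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of self gravitating Skyrmions at isospin chemical potential $\mu$ is analyzed in the full Einstein-Skyrme theory, without any spatial symmetry or trial profile. We prove that an asymptotically flat maximal slice can carry a winding number $N\neq0$ only if $\alpha=4\pi Gf_\pi^2<1$, whatever the values of $\mu$, the pion mass and the Skyrme parameter. For massless pions this constant is optimal for every $N$. When $\alpha\geq1$, initial data with $N\neq 0$ always contain an apparent horizon. We also prove that a stationary Skyrmion without an ergoregion requires $|\mu|\leq m_\pi$. The unlimited stabilization predicted by the large $N$ variational approach, for which we give an exact scaling law, therefore does not occur in the full theory.
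\end{abstract}

\maketitle

Self gravitating hedgehog Skyrmions cease to exist when the coupling $\alpha=4\pi Gf_\pi^2$ becomes too large \cite{kodama,droz,bizon}. For winding number $N=1$ the limit, found numerically, is $\alpha\approx0.04$, and it decreases with $N$. In this letter we ask how far the limit can be pushed by an isospin chemical potential $\mu$, or by giving up spherical symmetry.

Loewe, Mendizabal and Rojas \cite{lmr} studied the role of $\mu$ for massless pions, in the large $N$ variational approach of \cite{kodama}. They used a spherical metric, an angular average of the source, and one-parameter trial profiles. They concluded that any value of the coupling can be stabilized by taking $\mu$ close to a critical value $\mu_c$. At $\mu_c$ the mass vanishes, and $\mu_c$ appeared numerically to be independent of gravity.

A stationary field at finite $\mu$ is the same thing as a field that rotates in isospace. Such solutions have since been constructed numerically for massive pions, assuming axial symmetry \cite{ikk,shnir}, and large $N$ configurations have been studied with rational maps \cite{piette}. Some rotating solutions with $N=0$ persist at arbitrary coupling \cite{ikk}, so a general bound has to make use of topology. As far as we know, no bound on $\alpha$ has been proved without an ansatz.

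Here we prove three statements about the exact equations. The asymptotic conditions are given below.

\medskip
\noindent {\bf (A)} {\it If the field on an asymptotically flat maximal slice has $N\neq0$, then $\alpha<1$. This holds for any $\mu$, $e$ and $m_\pi$, any number of flavors, and any topology of the slice. Conversely, for $m_\pi=0$, such slices exist for every $\alpha<1$ and every $N$.}

\medskip
\noindent {\bf (B)} {\it If $\alpha\geq1$, every asymptotically flat initial data set with one end and $N\neq0$, maximal or not, contains an apparent horizon.}

\medskip
\noindent {\bf (C)} {\it For two flavors, a stationary asymptotically flat solution with $N\neq0$, whose Killing vector is timelike everywhere, has $|\mu|\leq m_\pi$.}
\medskip

The method behind (A) and (B) comes from Llarull's theorem on scalar curvature \cite{llarull}, with its pointwise \cite{listing} and noncompact \cite{zhang} versions. We use the spectral flow proof \cite{lsw}, an idea that goes back to Vafa and Witten \cite{vafa}. For $SU(2)$, $q=0$ and fields constant near infinity, the lemma below is a variant of those results. What is new is that the Einstein constraints turn this type of estimate into an optimal bound on $f_\pi$ and into a criterion for horizons. Statement (C) is what one expects from the linearized pion tail \cite{bks}, and a related theorem is known for Maxwell fields \cite{cntv}. We prove it for the nonlinear equations in curved spacetime.

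We take the signature $(-+++)$ and couple Einstein gravity to
\be
L_m=-\frac{f_\pi^2}{4}\Tr D_aU D^aU^\dagger+\frac{1}{32e^2}\Tr[U^\dagger D_aU,U^\dagger D_bU]^2+\frac{f_\pi^2m_\pi^2}{4}\Tr(U+U^\dagger-2),
\label{lag}
\ee
where $U\in SU(n)$ and $D_aU=\partial_aU-\frac{i\mu}{2}[\sigma_3,U]\delta_{a0}$. The matrix $\sigma_3$ acts on the first two flavors. The model of \cite{lmr} has $n=2$ and $m_\pi=0$. We write $\ell=1/ef_\pi$.

It is useful to see first where the stabilization of \cite{lmr} comes from. With $x=r/\ell$, their large $N$ equation for the dimensionless mass function is
\be
\frac{d\tilde M}{dx}=\frac{3\zeta}{4}\Big(1-\frac{2\tilde M}{x}\Big)\Big(\frac{F'}{\pi N}\Big)^2(1+s^2x^2),\qquad s^2=1-\frac{\mu^2\ell^2}{3},
\ee
where $F$ is the profile and $\zeta=2\pi^2\alpha N^2/3$ is their parameter $R_S/R$. Multiplying both $x$ and $\tilde M$ by $s$ removes $\mu$, so the total mass obeys
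\be
\tilde M[F;\zeta,\mu]=s^{-1}\tilde M[F(\cdot/s);s^2\zeta,0].
\label{scaling}
\ee
Consider any family of trial profiles that is closed under dilations. If it has a minimum for $\zeta<\zeta_0$ at $\mu=0$, it has one for $\zeta<\zeta_0/s^2$ at finite $\mu$. Hence
\be
\mu_c=\sqrt3\,ef_\pi,\qquad \mu_S=\mu_c\sqrt{1-\zeta_0/\zeta},
\ee
where $\mu_S$ is the threshold for stabilization at $\zeta>\zeta_0$. This proves, within that model, that $\mu_c$ depends neither on $G$ nor on the profile.

However, $s^2<1$ only because the $\mu^2$ terms enter the $T^{00}$ of \cite{lmr} with the sign they have in $-L_m$. These are kinetic terms, and their contribution to the energy density is positive. Indeed, the substitution $U\to e^{-i\mu t\sigma_3/2}Ue^{i\mu t\sigma_3/2}$ turns $D_a$ into $\partial_a$. From now on $U$ denotes the rotated field. The set of initial data is then the same for all $\mu$, which enters only in the definition of a stationary solution.

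Initial data consist of a connected oriented three-manifold $\Sigma$ without boundary, its metric $\gamma$ and extrinsic curvature $K$, the field $U$, and its normal derivative $\Pi$. All fields are smooth. The slice is maximal if ${\rm tr}K=0$. It is asymptotically flat if it is the union of a compact set and finitely many Euclidean ends, in each of which
\be
\gamma-\delta=O(r^{-1}),\quad K=O(r^{-2}),\quad {\rm tr}K=O(r^{-3}),\quad U-U_\infty,\ \Pi=O(r^{-\beta}),
\label{falloff}
\ee
with $U_\infty$ constant. Each derivative of $\gamma$ and $K$ gains a power of $1/r$. The derivatives of $U$ and $\Pi$ need only be $O(r^{-\beta})$. We take $\beta>3/2$, so that the energy is finite. The winding number is the integer
\be
N=\frac{1}{24\pi^2}\int_\Sigma\Tr(U^\dagger dU)^3 .
\ee

For a matrix $X$ put $|X|^2=\frac12\Tr XX^\dagger$, and let $|dU|^2=\sum_i|\partial_iU|^2$ in an orthonormal frame. The scalar curvature $R$ of $\gamma$ satisfies the Hamiltonian constraint
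\be
R+({\rm tr}K)^2-|K|^2=16\pi G\rho .
\label{ham}
\ee
The quadratic term of (\ref{lag}) contributes $\frac12f_\pi^2(|\Pi|^2+|dU|^2)$ to the energy density $\rho$. Its contribution to the momentum density $J(v)$ along a vector $v$ is at most $f_\pi^2|\Pi||\partial_vU|$ in absolute value. The other two terms obey the dominant energy condition: the quartic one has the stress tensor of a Yang-Mills field, and the last is a nonnegative potential. Therefore, for $|v|\leq1$,
\be
16\pi G\,[\rho-J(v)]\geq2\alpha\,\big(|dU|^2-|\partial_vU|^2\big).
\label{dec}
\ee
This remains true if further matter obeying the dominant energy condition is added.

Statements (A) and (B) rest on the following lemma.

\medskip
\noindent {\it Let $\gamma$, $U$ and a one-form $q$ on $\Sigma$ satisfy, in each end,
\be
|\gamma-\delta|+r|\partial\gamma|+r^2|\partial^2\gamma|+r|q|+r^2|\partial q|+|U-U_\infty|+r|\partial U|\to0 .
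\label{weak}
\ee
Suppose that everywhere on $\Sigma$
\be
S\equiv R+2\,\dv q-2|q|^2-2|dU|^2\geq0 .
\label{S}
\ee
Then $N=0$.}
\medskip

To prove it, we first close the ends with a superharmonic conformal factor, in the spirit of \cite{lohkamp}. Let $\omega(\xi)$ be a smooth function that is positive on $(1/2,3)$, zero elsewhere, and nondecreasing on $[1/2,1]$. Let $W(\xi)$ be the decaying radial solution of $-\Delta W=\omega$ in flat space. We normalize $\omega$ so that $W=1$ for $\xi\leq1/2$. Then $0<W\leq1$, and $W$ is proportional to $1/\xi$ for $\xi\geq3$. On $[1/2,1]$, Gauss' law gives $|W'|\leq\omega/2$, while $W''=-\omega-2W'/\xi$. On $[1,2]$, $\omega$ has a positive lower bound. Thus
\be
|W'|+|W''|\leq{\rm const}\cdot\omega\qquad{\rm on}\ [1/2,2].
\label{W}
\ee

For large $\Lambda$, multiply $\gamma-\delta$, $q$ and $\log(U_\infty^\dagger U)$ in each end by a fixed cutoff function of $r/\Lambda$, equal to one for $r\leq\Lambda$ and to zero for $r\geq2\Lambda$. This does not change $N$. Denote the new fields by tildes. By (\ref{weak}) and (\ref{S}), $\tilde S$ is nonnegative for $r\leq\Lambda$, is $o(\Lambda^{-2})$ for $\Lambda\leq r\leq2\Lambda$, and vanishes beyond.

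Now put $\hat\gamma=w^4\tilde\gamma$, with $w=W(r/\Lambda)$ in the ends and $w=1$ elsewhere. The quantity (\ref{S}) formed from $\hat\gamma$, $\tilde q$ and $\tilde U$ is
\be
\hat S=w^{-4}\Big[\tilde S+w^{-1}\big(-8\Delta_{\tilde\gamma}w+4\langle\tilde q,dw\rangle\big)\Big].
\ee
For $\Lambda/2\leq r\leq2\Lambda$, (\ref{weak}) and (\ref{W}) show that the round bracket equals $\Lambda^{-2}[8+o(1)]\,\omega$. For $r\geq2\Lambda$ it is exactly $8\Lambda^{-2}\omega$. So, for large $\Lambda$, $\hat S\geq0$ everywhere, and $\hat S>0$ for $\Lambda<r<2\Lambda$.

For $r\geq3\Lambda$ the metric $\hat\gamma$ is a multiple of $r^{-4}\delta$, which is a flat punctured ball after an inversion. There $\tilde q=0$ and $\tilde U$ is constant. Adding one point to each end gives a closed manifold with smooth fields and the same $N$, on which $S\geq0$, with strict inequality on an open set. We work on this manifold and drop the accents.

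Every oriented three-manifold has a spin structure. In an orthonormal frame write $U^\dagger\partial_jU=iH_j$, with $H_j$ Hermitian, and let $\Gamma_j$ be the Pauli matrices acting on spin. On spinors with $n$ flavors consider the self-adjoint operators
\be
{\cal D}_\lambda=-i\Gamma_j\nabla^\lambda_j,\qquad\nabla^\lambda_j=\nabla_j+i\lambda H_j,\qquad0\leq\lambda\leq1 .
\ee
Since ${\cal D}_1=U^\dagger{\cal D}_0U$, the two endpoints have the same spectrum. By the index theorem \cite{aps}, the net number of eigenvalues that cross zero along the path is $\pm N$. If $N\neq0$, there are therefore a value of $\lambda$ and a spinor $\psi\neq0$ with ${\cal D}_\lambda\psi=0$.

The flavor curvature of $\nabla^\lambda$ is $\lambda(1-\lambda)[H_i,H_j]$, and the Lichnerowicz formula reads
\be
{\cal D}_\lambda^2=(\nabla^\lambda)^*\nabla^\lambda+\frac R4-\lambda(1-\lambda)\sum_{i<j}\Gamma_i\Gamma_j\otimes[H_i,H_j].
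\label{lich}
\ee
To estimate the last term, let $c\in\mathbb C^n$ be a unit vector, and let $p_i$ be the part of $H_ic$ orthogonal to $c$. Then $\Tr H_i^2\geq2|p_i|^2$, that is, $|p_i|\leq|H_i|$. Moreover
\be
|\langle c,[H_i,H_j]c\rangle|=2\,|{\rm Im}\langle p_i,p_j\rangle|\leq2|H_i||H_j| .
\ee
The commutator is anti-Hermitian, so this bounds its operator norm. Since $\sum_{i<j}|H_i||H_j|\leq|dU|^2$ and $\lambda(1-\lambda)\leq1/4$, the last term of (\ref{lich}) has norm at most $|dU|^2/2$, for every $n$.

Taking the expectation value of (\ref{lich}) in the zero mode and using the definition of $S$, we get
\begin{align}
0&\geq\int\Big[|\nabla^\lambda\psi|^2+\Big(\frac S4+\frac12|q|^2-\frac12\dv q\Big)|\psi|^2\Big]\nonumber\\
&=\int\Big[|\nabla^\lambda\psi|^2+\Big(\frac S4+\frac12|q|^2\Big)|\psi|^2+{\rm Re}\langle\nabla^\lambda_q\psi,\psi\rangle\Big]\nonumber\\
&\geq\int\Big[\frac12|\nabla^\lambda\psi|^2+\frac S4|\psi|^2\Big].
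\end{align}
Hence $\psi$ is parallel and has constant length. It also vanishes where $S>0$, so it vanishes identically. This contradiction proves the lemma.

On a maximal slice, (\ref{ham}) and (\ref{dec}) with $v=0$ give $R\geq2\alpha|dU|^2$. If $\alpha\geq1$, the lemma applies with $q=0$, and $N=0$. This is the first part of (A).

This part used only the weak fall-off (\ref{weak}), and it covers stationary solitons in general. A strongly causal, stationary, asymptotically flat spacetime that has a slice with compact interior, and no black or white hole, contains a complete asymptotically flat maximal slice (\cite{cw}, Theorem 4.1). Ergoregions are allowed, and this slice has the fall-off (\ref{weak}). Thus no such Skyrmion exists for $\alpha\geq1$, at any chemical potential.

We now show that the constant cannot be improved. Let $m_\pi=0$ and $\alpha<1$. It is enough to take $n=2$ and $N\geq1$, since $SU(2)\subset SU(n)$ and $U\to U^\dagger$ reverses $N$. On $\mathbb R^3$ choose
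\be
K=0,\qquad\Pi=0,\qquad\gamma=\Psi^4\delta,\qquad U=\cos F(r)+i\vec\sigma\cdot\hat n\sin F(r).
\ee
The momentum constraint holds trivially, and (\ref{ham}) becomes
\be
-4\Delta\Psi=\alpha\,(P\Psi+\ell^2Q\Psi^{-3}),
\label{lichn}
\ee
where
\be
P=F'^2+\frac{2\sin^2F}{r^2},\qquad Q=\frac{\sin^2F}{r^2}\Big(2F'^2+\frac{\sin^2F}{r^2}\Big).
\ee
We need a profile for which $-4\Delta-\alpha P$ is positive. Let $\tau=\ln r$, and denote $d/d\tau$ by a dot. For a radial function $u=r^{-1/2}y(\tau)$,
\be
4\int|\nabla u|^2d^3x=4\pi\int(4\dot y^2+y^2)\,d\tau,\qquad\int Pu^2d^3x=4\pi\int r^2Py^2\,d\tau ,
\ee
and $r^2P=\dot F^2+2\sin^2F$. Expanding $\int(2\dot y+y\tanh\tau)^2d\tau\geq0$ gives
\be
\int(4\dot y^2+y^2)\,d\tau\geq3\int\sech^2\tau\;y^2\,d\tau .
\label{hardy}
\ee

The profile $2\arctan e^{-\tau}$ has $r^2P=3\,\sech^2\tau$ exactly. Choose $\epsilon>0$ with $\alpha(1+2\epsilon)<1$. Cutting off the exponential tails of this profile, we obtain a smooth $F_1$ that equals $\pi$ for $\tau\leq-T$ and zero for $\tau\geq T$, and that has $\dot F_1^2+2\sin^2F_1\leq3\,\sech^2\tau+\epsilon$. For winding number $N$ we take
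\be
F=\sum_{k=1}^NF_1(\tau-kD).
\ee
If $D$ is large, there are smooth functions $\theta_1,\dots,\theta_N$ with $\sum\theta_k^2=1$ and $4\sum\dot\theta_k^2\leq\epsilon$, such that $\theta_k=1$ for $|\tau-kD|\leq T$. Applying the translates of (\ref{hardy}) to the functions $\theta_ky$ and summing, we find
\be
\int(4\dot y^2+y^2)\,d\tau\geq\int\Big[3\sum_k\theta_k^2\,\sech^2(\tau-kD)-\epsilon\Big]y^2d\tau\geq\int(r^2P-2\epsilon)\,y^2d\tau .
\ee
It follows that, for all radial $u$,
\be
\alpha\int Pu^2d^3x\leq\alpha(1+2\epsilon)\cdot4\int|\nabla u|^2d^3x .
\label{coercive}
\ee

Let $B(u)$ be the primitive of $(1+\max(u,0))^{-3}$ with $B(0)=0$. On radial functions $u\in L^6$ with $\nabla u\in L^2$, consider
\be
I[u]=\int\Big[2|\nabla u|^2-\frac\alpha2Pu^2-\alpha Pu-\alpha\ell^2QB(u)\Big]d^3x .
\ee
The functions $P$ and $Q$ are smooth and compactly supported, $B$ is concave, and $|B(u)|\leq|u|$. By (\ref{coercive}), $I$ is continuous, convex and coercive, so it has a minimizer. Testing the Euler-Lagrange equation with $\min(u,0)$ and using (\ref{coercive}) again shows that $u\geq0$. Then $\Psi=1+u$ solves (\ref{lichn}), and it is smooth by elliptic regularity. Outside the matter $\Psi=1+GM/2r$, with $M$ constant, so the exterior is exactly Schwarzschild. This completes the proof of (A).

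Next we remove the condition of maximality. By an apparent horizon we mean a closed embedded surface in $\Sigma$ on which one of the two null expansions, future or past, vanishes. Suppose that data with one end, satisfying (\ref{falloff}), contain none. Then Jang's equation has a smooth solution $Z$ on all of $\Sigma$ that tends to zero at infinity (\cite{sy}, Proposition 4; \cite{eichmair}, Proposition 7). Rescaled Schauder estimates give $\partial^kZ=O(r^{-k})$ for $k\leq3$. Put
\be
\bar\gamma=\gamma+dZ\otimes dZ,\qquad v=\frac{\nabla Z}{\sqrt{1+|\nabla Z|^2}},\qquad q=d\ln\sqrt{1+|\nabla Z|^2}-K(v,\cdot).
\ee
The Schoen-Yau identity \cite{sy,eichmair} states that
\be
\bar R+2\,{\rm div}_{\bar\gamma}\,q-2|q|_{\bar\gamma}^2=16\pi G\,[\rho-J(v)]+|\bar K-K|^2_{\bar\gamma},
\ee
where $\bar K$ is the second fundamental form of the graph of $Z$.

The inverse of $\bar\gamma$ is $\gamma^{ij}-v^iv^j$. Therefore the right side of (\ref{dec}) is exactly $2\alpha|dU|^2_{\bar\gamma}$. For $\alpha\geq1$ the fields $\bar\gamma$, $q$ and $U$ satisfy both (\ref{weak}) and (\ref{S}), and the lemma gives $N=0$. This proves (B).

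The constant in (B) is within a factor of two of the best possible one. To see this, take $m_\pi=0$, $\alpha<1/2$, $K=\Pi=0$ and $\gamma=dr^2/A+r^2d\Omega^2$. Use a hedgehog with $F=N\pi$ for $r\leq r_0$ and $F=0$ at large $r$. The constraint is linear in $rA$:
\be
(rA)'+\alpha F'^2(r^2+2\ell^2\sin^2F)A=1-\alpha\Big(2\sin^2F+\frac{\ell^2\sin^4F}{r^2}\Big).
\ee
If $r_0$ is large, the right side is positive, so the solution with $A=1$ near the origin stays positive. All the spheres of constant $r$ then have positive mean curvature, and the maximum principle excludes closed minimal surfaces. These data have winding number $N$ and no apparent horizon.

Finally we turn to the chemical potential itself. Let $n=2$, write $U=\phi_0+i\vec\sigma\cdot\vec\phi$, and put $h_{ab}=\sum_{k=0}^3\partial_a\phi_k\partial_b\phi_k$. For the charged pion field $\Phi=\phi_1+i\phi_2$, the exact equation of motion is
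\be
\nabla_a(C^{ab}\partial_b\Phi)+(C^{ab}h_{ab}-m_\pi^2\phi_0)\Phi=0,\qquad C^{ab}=(1+\ell^2h^c{}_c)g^{ab}-\ell^2h^{ab}.
\ee
A stationary solution at chemical potential $\mu$ has $g_{ab}$, $\phi_0$ and $\phi_3$ independent of $t$, and $\Phi=e^{i\mu t}z(\vec x)$. We assume (\ref{falloff}) with $U_\infty=1$, and that $g_{ab}$ approaches the Minkowski metric at the same rate as $\gamma$ approaches $\delta$.

The tensor $h_{ab}$ is independent of $t$. Thus $z$ obeys a linear equation,
\be
\partial_i({\cal A}^{ij}\partial_jz)+i\mu\big[\partial_i({\cal A}^{i0}z)+{\cal A}^{0i}\partial_iz\big]+Yz=0,
\label{z}
\ee
with the real, time independent coefficients
\be
{\cal A}^{ab}=\sqrt{-g}\,C^{ab},\qquad Y=\sqrt{-g}\,(C^{ab}h_{ab}-m_\pi^2\phi_0)-\mu^2{\cal A}^{00}.
\ee
For large $r$ define $b_j$ by ${\cal A}^{ij}b_j=\mu{\cal A}^{i0}$. Then (\ref{z}) becomes
\be
-(\partial_i+ib_i){\cal A}^{ij}(\partial_j+ib_j)z+Vz=(\mu^2-m_\pi^2)z,
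\label{schr}
\ee
where $V=\mu^2-m_\pi^2-Y-{\cal A}^{ij}b_ib_j$.

The quantities $h_{ab}$ and $1-\phi_0$ are quadratic in the pion field, so they and their derivatives are $O(r^{-2\beta})$. Hence ${\cal A}^{ij}-\delta^{ij}$, $b_j$ and $V$ are $O(r^{-1})$, and their first and second derivatives are $O(r^{-2})$. For real smooth coefficients with this decay, a theorem of Ikebe and Uchiyama \cite{iu} states that a square integrable solution of (\ref{schr}) in an exterior domain, with positive eigenvalue, vanishes for large $r$. Our $z$ is square integrable because $\beta>3/2$. If $|\mu|>m_\pi$, it therefore vanishes near infinity.

It remains to continue this inwards. Some care is needed, since (\ref{z}) need not be elliptic where the fields are strong. Let ${\cal O}$ be the interior of the set $z=0$, and consider a point of its closure. There $z$ and its gradient vanish, so $h_{0a}=0$. Since $\partial_t$ is timelike, $g^{ij}$ is positive definite. At this point
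\be
C^{ij}=g^{ij}+\ell^2\big(g^{kl}h_{kl}\,g^{ij}-g^{ik}g^{jl}h_{kl}\big)\geq g^{ij},
\ee
because $h_{kl}$ is positive semidefinite. Thus (\ref{z}) is elliptic in a small ball around the point.

By Aronszajn's theorem \cite{aronszajn}, a solution of such an equation that vanishes on an open subset of the ball vanishes in the whole ball. So ${\cal O}$ is nonempty, open and closed, and $z\equiv0$. The field $U$ then takes its values in the circle $\phi_0^2+\phi_3^2=1$, which gives $N=0$. This proves (C).

To summarize, a regular stationary Skyrmion without an ergoregion must satisfy
\be
4\pi Gf_\pi^2<1,\qquad|\mu|\leq m_\pi ,
\ee
whatever its shape and winding number. For the massless Lagrangian of \cite{lmr} this leaves only $\mu=0$, at every $N$ and $G$. With massive pions, no chemical potential can take the coupling up to $\alpha=1$. The first bound is the exact threshold for the existence of maximal initial data with baryon number and massless pions, and beyond it baryon number forces a horizon. The data that approach this threshold are not claimed to be stationary, and the known stationary branches end much earlier. The largest coupling reached by stationary solutions remains open, as does the best constant in (B), which lies between $1/2$ and $1$.

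\begin{thebibliography}{99}
\bibitem{kodama} N. K. Glendenning, T. Kodama and F. R. Klinkhamer, Phys. Rev. D {\bf 38}, 3226 (1988).
\bibitem{droz} S. Droz, M. Heusler and N. Straumann, Phys. Lett. B {\bf 268}, 371 (1991).
\bibitem{bizon} P. Bizo\'n and T. Chmaj, Phys. Lett. B {\bf 297}, 55 (1992).
\bibitem{lmr} M. Loewe, S. Mendizabal and J. C. Rojas, {\it Chemical potential as a source of stability for gravitating Skyrmions}, hep-ph/0608125.
\bibitem{ikk} T. Ioannidou, B. Kleihaus and J. Kunz, {\it Spinning gravitating Skyrmions}, gr-qc/0608110.
\bibitem{shnir} I. Perapechka and Ya. Shnir, arXiv:1710.06334; R. Kirichenkov, J. Kunz, N. Sawado and Ya. Shnir, arXiv:2311.12432.
\bibitem{piette} B. M. A. G. Piette and G. I. Probert, Phys. Rev. D {\bf 75}, 125023 (2007).
\bibitem{llarull} M. Llarull, Math. Ann. {\bf 310}, 55 (1998).
\bibitem{listing} M. Listing, arXiv:1007.1832; M. Gromov, {\it Four lectures on scalar curvature}, arXiv:1908.10612.
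\bibitem{zhang} W. Zhang, arXiv:1912.03649; Y. Li, G. Su, X. Wang and W. Zhang, arXiv:2404.18153.
\bibitem{lsw} Y. Li, G. Su and X. Wang, arXiv:2306.06906; C. B\"ar, {\it Dirac eigenvalues and the hyperspherical radius}, J. Eur. Math. Soc. (2026).
\bibitem{vafa} C. Vafa and E. Witten, Commun. Math. Phys. {\bf 95}, 257 (1984).
\bibitem{bks} R. A. Battye, S. Krusch and P. M. Sutcliffe, Phys. Lett. B {\bf 626}, 120 (2005).
\bibitem{cntv} P. T. Chru\'sciel, L. Nguyen, P. Tod and A. Vasy, arXiv:1802.09915.
\bibitem{lohkamp} J. Lohkamp, Math. Ann. {\bf 313}, 385 (1999).
\bibitem{aps} M. F. Atiyah, V. K. Patodi and I. M. Singer, Math. Proc. Cambridge Philos. Soc. {\bf 79}, 71 (1976); E. Getzler, Topology {\bf 32}, 489 (1993).
\bibitem{cw} P. T. Chru\'sciel and R. M. Wald, Commun. Math. Phys. {\bf 163}, 561 (1994), gr-qc/9304009.
\bibitem{sy} R. Schoen and S.-T. Yau, Commun. Math. Phys. {\bf 79}, 231 (1981).
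\bibitem{eichmair} M. Eichmair, Commun. Math. Phys. {\bf 319}, 575 (2013), arXiv:1206.2553.
\bibitem{iu} T. Ikebe and J. Uchiyama, J. Math. Kyoto Univ. {\bf 11}, 425 (1971).
\bibitem{aronszajn} N. Aronszajn, J. Math. Pures Appl. {\bf 36}, 235 (1957).
\end{thebibliography}

\end{document}
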